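\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\setlist[enumerate]{leftmargin=2.7em,itemsep=2pt,topsep=4pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\DM}{DM}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\newcommand{\m}{\mathfrak m}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
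\newcommand{\cO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\cdh}{\mathrm{cdh}}

\title[Unique Factorization in All Codimensions]{Unique Factorization in All Codimensions for Power Series Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the theory of unique factorization in power series rings from divisors to cycles of every codimension, with rational coefficients. Let $R$ be an excellent normal domain containing $\Q$, with isolated singularities. We prove that $R$ and $R[[t]]$ have the same Chow groups if and only if two conditions hold at each singular point: the Du Bois invariants $b^{p,q}$ vanish for $q>p$, and the Chow-degree motivic cohomology of the exceptional divisor is finite-dimensional modulo the classes of its own cycles. For normal complex varieties with arbitrary singular locus, we characterize those whose complete local rings have torsion Chow groups in every positive codimension. This property passes to power series rings. It also forces the variety to be a Cohen--Macaulay rational homology manifold, which gives a positive form of Samuel's question on the depth of factorial rings. The cycles needed in the proofs are algebraized by Drinfeld's vanishing theorem for $K_{-1}$.
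\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a normal Noetherian domain. When does $R[[t]]$ have no cycle classes beyond those of $R$? For divisors, this is the problem of deciding when $R[[t]]$ inherits unique factorization. Samuel showed that it need not \cite{Samuel}. Danilov and Lipman then studied the rings for which $\Cl(R)\to\Cl(R[[t]])$ is bijective \cite{Danilov,Lipman}. In characteristic zero the answer involves Serre's condition $(S_3)$ and rationality in codimension two. This is due to Danilov for excellent rings, and Paran recently removed excellence for UFDs of dimension at most three \cite{Paran}.

Samuel also asked whether a UFD must be Cohen--Macaulay. This fails even for complete local rings with residue field $\C$ \cite{FK}. What survives for such rings is again $(S_3)$, by work of Raynaud, Boutot, and Hartshorne--Ogus \cite{HO}, \cite{Lipman}. The two theories stop at the same place because divisor classes detect $H^1(X,\cO_X)$, for a resolution $X$, and do not detect the higher cohomology.

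Claborn and Fossum proposed Chow groups as the measure of unique factorization in higher codimension \cite{CF}. We treat both problems in this setting. \emph{All Chow groups, $K$-groups and motives in this paper have rational coefficients.} We say that $R$ has \emph{discrete Chow groups} if
\[
\CH^j(R)\longrightarrow\CH^j(R[[t]])
\]
is surjective for every $j$. Specialization at $t=0$ shows that this map is injective.

Suppose that $R$ is an excellent normal domain containing $\Q$, and that $\m$ is an isolated singular maximal ideal, of height $d$ and with residue field $\kappa$. By Artin's theorem \cite[Theorem~3.8]{Artin}, $\widehat{R_\m}$ is the completion of a normal affine $\kappa$-variety $S$ at a rational point $x$, with $S\setminus\{x\}$ smooth. Choose a projective resolution $\pi:X\to S$ that is an isomorphism away from $x$ and whose reduced fiber $E$ over $x$ is a simple normal crossing divisor. Choose also an algebraically closed field $\Lambda\supseteq\kappa$ of infinite transcendence degree over $\Q$; if $\kappa=\C$, one can take $\Lambda=\C$. A cycle on $E$ has a class in the motivic cohomology of $X$, which can be restricted to $E$.

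\begin{theorem}[Main criterion]\label{thm:main}
Let $R$ be an excellent normal domain of finite dimension containing $\Q$, whose singular locus is a finite set of maximal ideals. Then $R$ has discrete Chow groups if and only if, at every singular point,
\begin{enumerate}[label=\textup{(\roman*)}]
\item $H^q\bigl(X,\Omega^p_{X/\kappa}(\log E)(-E)\bigr)=0$ for all $q>p\geq0$;
\item for every $j$, the map $\CH_{d-j}(E_\Lambda)\to H^{2j}(E_\Lambda,\Q(j))$ has finite-dimensional cokernel.
\end{enumerate}
When these conditions hold, $\CH^*(R)\simeq\CH^*(R[[t_1,\dots,t_n]])$ for every $n$, and $R$ has rational singularities. In particular, $R$ is then Cohen--Macaulay.
\end{theorem}

The dimensions of the groups in (i) are Steenbrink's Du Bois invariants $b^{p,q}$ \cite{Steenbrink}. For a surface, the two conditions together say that the singularity is rational. In higher dimension they are strictly stronger than rationality (Example~\ref{ex:cones}). No depth hypothesis is made.

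\begin{corollary}[Localization and completion]\label{cor:localization}
Let $R$ be as in Theorem~\ref{thm:main}. Then $R$ has discrete Chow groups if and only if every $\widehat{R_\m}$ does, and in that case so does every ring of fractions of $R$. Moreover, $\CH^{>0}(R[[t]])=0$ if and only if $\CH^{>0}(R)=0$ and \textup{(i)} and \textup{(ii)} hold at every singular point.
\end{corollary}
\begin{proof}
Conditions (i) and (ii) refer only to the completions at the singular points.
\end{proof}

Our second theorem puts no restriction on the singular locus. It describes the varieties that are analytically factorial, up to torsion, in all codimensions. We write $\underline\Omega^p_S$ for the Du Bois complexes.

\begin{theorem}[Factoriality in all codimensions]\label{thm:factorial}
For a normal complex variety $S$, the following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\CH^{>0}(\widehat\cO_{S,x})=0$ for every closed point $x$;
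\item $\CH^{>0}(\widehat\cO_{S,x}[[t_1,\dots,t_n]])=0$ for every closed point $x$ and every $n\geq0$;
\item $\mathcal H^q(\underline\Omega^p_S)=0$ for all $q>p$, and $S$ satisfies motivic Poincar\'e duality: for every smooth $S$-scheme $T$, cap product with the fundamental class gives isomorphisms $H^n(T,\Q(j))\simeq\CH^j(T,2j-n)$.
\end{enumerate}
If these conditions hold, then $S$ is a rational homology manifold with rational singularities. In particular, $S$ is Cohen--Macaulay.
\end{theorem}

Thus Samuel's question on depth has a positive answer for complex varieties once analytic factoriality is required in every codimension. The implication (a)$\Rightarrow$(b) is the corresponding form of his conjecture on power series over complete UFDs.

The main difficulty is to produce cycles. A class in $H^1(X,\cO_X)$ can be exponentiated to a line bundle. In higher codimension there is a formal substitute for the exponential, but formal cycle classes cannot be algebraized in general \cite{BEK}. For the resolution of a henselian local ring $B$, we locate the obstruction in $K_{-1}(B)$, which vanishes by a theorem of Drinfeld \cite{Drinfeld}. A computation of pole orders shows that the resulting classes survive on the punctured spectrum. The remaining classes come from the motive of the singular point, and we control them by an argument of Bloch--Srinivas type.

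Section~2 reduces the main criterion to a local test. Section~3 constructs the cycle classes, and Section~4 treats the exceptional divisor. Section~5 proves Theorem~\ref{thm:main} and compares it with earlier work. Section~6 proves Theorem~\ref{thm:factorial}.

\section{The local test and its globalization}

We write $\DM(T)$ for the category of Beilinson motives over $T$, with its six operations \cite{CD}, and $h(Y)=a_*\one_Y$ for a variety with structure map $a$. For $M\in\DM(S)$ and an $S$-scheme $T$, put
\[
\Gamma_n(T,M)=\bigoplus_{j\in\mathbb Z}\Hom_{\DM(T)}\bigl(\one_T[n],M_T(j)[2j]\bigr).
\]
These groups commute with filtered colimits of rings and have transfers for finite \'etale maps. There is a natural identification of $\Gamma_n(T,\one)$ with the homotopy $K$-group $KH_n(T)$, compatible with supports \cite[Theorem~2.20]{Cisinski}, \cite[\S14.2]{CD}. We use Popescu's theorem that a regular homomorphism of Noetherian rings is a filtered colimit of smooth ones \cite[Tag~07GC]{Stacks}.

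A \emph{pointed variety} $(S,x)$ is a normal affine variety of positive dimension over a field $\kappa$ of characteristic zero, together with a rational point. Let $\m$ be the ideal of $x$, let $i:\{x\}\to S$ be the inclusion, and put $U=S\setminus\{x\}$. Let $A$ be the henselization of $S$ at $x$. For a field $L\supseteq\kappa$, let $A_L$ be that of $S_L$. For an $S$-scheme or $\cO(S)$-algebra $Y$, define
\[
F(Y)=KH_0(U\times_SY),\qquad\text{and put}\qquad Q=i^!\one_S[1]\in\DM(\kappa).
\]
If $\cO(S)\to B$ is a regular homomorphism, then localization, smooth base change and continuity give an exact sequence
\begin{equation}\label{eq:supports}
\Gamma_1(B/\m B,Q)\to KH_0(B)\to F(B)\xrightarrow{\partial}\Gamma_0(B/\m B,Q)\to KH_{-1}(B).
\end{equation}

\begin{lemma}[Specialization]\label{lem:special}
Let $B\to B'$ be a regular local homomorphism of Noetherian local rings, with $B$ strictly henselian. If a functor $\Phi$ from $B$-algebras to abelian groups commutes with filtered colimits, then $\Phi(B)\to\Phi(B')$ is injective.
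\end{lemma}
\begin{proof}
The ring $B'$ is a filtered colimit of smooth $B$-algebras. Each has a nonempty closed fiber, and hence a retraction onto $B$.
\end{proof}

In the next two statements $t$ denotes any finite set of variables, and a tilde denotes the kernel of the map that sets $t=0$.

\begin{lemma}\label{lem:relative}
For every $\Q$-algebra $R$, one has $\widetilde K_0(R[[t]])=\widetilde K_{-1}(R[[t]])=0$.
\end{lemma}
\begin{proof}
The first equality follows from the lifting of idempotents. Put $I=(t)R[[t]]$. The ring $\Q+I$ is local, with maximal ideal $I$. It is henselian because it is complete for the ideals $(t)^nR[[t]]$. Drinfeld's theorem says that $K_{-1}$ of a henselian local ring vanishes \cite[Theorem~3.7]{Drinfeld}. Excision holds for $K_{-1}$ \cite[XII, \S8]{Bass}, so
\[
\widetilde K_{-1}(R[[t]])=K_{-1}(\Q+I,I)\subseteq K_{-1}(\Q+I)=0.\qedhere
\]
\end{proof}

\begin{proposition}[Globalization]\label{prop:global}
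Let $R$ be as in Theorem~\ref{thm:main}. Then $\CH^*(R)\to\CH^*(R[[t]])$ is surjective if and only if $\widetilde F(\widehat{R_\m}[[t]])=0$ for every singular maximal ideal $\m$.
\end{proposition}
\begin{proof}
Let $\Sigma$ be the singular locus, $V=\Spec R\setminus\Sigma$, and $B=R[[t]]$. The map $R\to B$ is regular because $R$ is excellent, so $V_B$ is regular. The complement of $V_B$ is the union of the schemes $\Spec(R/\m)[[t]]$ with $\m\in\Sigma$. Their Chow groups are spanned by their fundamental classes, which come from $R$. Hence the given map is surjective if and only if $\CH^*(V)\to\CH^*(V_B)$ is. For regular schemes, $\CH^*\simeq K_0$ compatibly with flat pullback \cite[Theorem~8.2]{GS}. The condition is therefore $\widetilde K_0(V_B)=0$.

Lemma~\ref{lem:relative} and the localization sequence \cite[Theorem~7.4]{TT} give
\[
\widetilde K_0(V_B)\simeq\bigoplus_{\m\in\Sigma}\widetilde K_{-1}(B\text{ on }\m B).
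\]
The map $B\to\widehat{R_\m}[[t]]$ is flat and is an isomorphism modulo $\m$, so it does not change $K$-theory with these supports \cite[Theorem~7.1]{TT}. The displayed formula for $\widehat{R_\m}$ in place of $R$ identifies the summand at $\m$ with $\widetilde F(\widehat{R_\m}[[t]])$.
\end{proof}

We next trade the formal variable for an extension of the residue field. If $k$ is algebraically closed, a \emph{test field} over $k$ is an algebraically closed extension of finite transcendence degree. For a pointed variety over $k$, consider the condition
\begin{equation}\tag{R}\label{eq:R}
F(A_k)\longrightarrow F(A_L)\text{ is surjective for every test field }L.
\end{equation}

\begin{proposition}[The local test]\label{prop:arc}
Let $(S,x)$ be a pointed variety over $\kappa$, and put $k=\overline\kappa$. If $\widetilde F(\widehat A[[t]])=0$ for one variable $t$, then $(S_k,x)$ satisfies \eqref{eq:R}.
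\end{proposition}
\begin{proof}
We first prove the following claim. \emph{Let $W$ be a smooth affine $A$-scheme with integral closed fiber $W_x$ and a section $\sigma$. If $z\in F(W)$ and $\sigma^*z=0$, then $z$ vanishes on some smooth $W$-scheme with nonempty closed fiber.}

Choose \'etale coordinates $u_1,\dots,u_r$ for $W$ over $A$ near $\sigma$ that vanish on $\sigma$. Choose $g_1,\dots,g_r\in t\Q[[t]]$ algebraically independent over $\Q$, and hence over $\kappa$. Hensel's lemma gives an $A$-morphism $g:\Spec\widehat A[[t]]\to W$ that sends $u_a$ to $g_a$ and restricts to $\sigma$ at $t=0$. The hypothesis gives $g^*z=0$. By Popescu's theorem, $g$ factors through a morphism $W'\to W$ with $W'$ smooth over $A$ and $z|_{W'}=0$. The arc $\Spec\kappa[[t]]\to W_x$ is dominant, so $W'_x\to W_x$ is dominant. By generic smoothness and the fiberwise criterion, $W'\to W$ is smooth at some point of $W'_x$. Shrinking $W'$ proves the claim.

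Now let $L$ be a test field. A given element of $F(A_L)$ is the pullback of some $z\in F(Y)$ along a map $\eta:\Spec A_L\to Y$, where $Y$ is smooth and affine over $A'=A\otimes_\kappa\kappa'$ for a finite Galois extension $\kappa'/\kappa$. We can arrange that $Y_x$ is geometrically integral, that $\eta$ sends the closed point to the generic point of $Y_x\otimes_{\kappa'}k$, and that $Y$ has a section $\sigma$. After subtracting a class from $F(A')$, we may assume $\sigma^*z=0$.

Let $W$ be the Weil restriction of $Y$ to $A$. Then $W_{A'}=\prod_\gamma Y^\gamma$, where $\gamma$ runs over the Galois group. The transfer $z_W\in F(W)$ of $\mathrm{pr}_1^*z$ pulls back to $\sum_\gamma\mathrm{pr}_\gamma^*z^\gamma$ on $W_{A'}$, and it vanishes on the section induced by $\sigma$. Apply the claim to obtain $W'\to W$. The image of $W'_x$ is open and dense in $W_x$. It therefore contains an $L$-point whose first coordinate is the reduction of $\eta$ and whose other coordinates are $k$-points. Lift the latter to $A_k$-points $y_\gamma$ of $Y^\gamma$. The $A_L$-point $(\eta,(y_\gamma)_{\gamma\ne1})$ of $W$ lifts to $W'$ by Hensel's lemma. Thus
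\[
\eta^*z=-\sum_{\gamma\neq1}y_\gamma^*z^\gamma,
\]
and the right side comes from $F(A_k)$.
\end{proof}

\section{Producing cycle classes}

For an affine variety $S$ over $\kappa$, put $D^{p,q}=H^q_\cdh(S,\Omega^p_{/\kappa})$. This finite $\cO(S)$-module corresponds to the sheaf $\mathcal H^q(\underline\Omega^p_S)$. It is computed by a smooth hyperresolution of $S$. Hence it commutes with \'etale base change and with extension of $\kappa$, and there is a natural K\"unneth decomposition
\begin{equation}\label{eq:kunneth}
H^q_\cdh(S\times T,\Omega^n_{/\kappa})=\bigoplus_{p+b=n}D^{p,q}\otimes_\kappa\Omega^b_{T/\kappa}
\end{equation}
for smooth affine $T$ and for limits of such schemes. Absolute differentials are related to relative ones by a filtration of the cdh sheaf $\Omega^p_{/\Q}$ with quotients
\begin{equation}\label{eq:filtration}
\Omega^r_{\kappa/\Q}\otimes_\kappa\Omega^{p-r}_{/\kappa},\qquad 0\leq r\leq p;
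\end{equation}
see \cite[Lemma~4.2]{CHW}. We shall study the condition
\begin{equation}\tag{D}\label{eq:D}
D^{p,q}=0\qquad\text{for all }q>p.
\end{equation}

The Dennis trace $K\to HH$ is multiplicative and sends the class $\{u\}$ of a unit to $\pm du/u$. Its cdh sheafification gives maps
\[
\tr_q:KH_n(Y)\longrightarrow H^q_\cdh(Y,\Omega^{q+n}_{/\Q}).
\]
Cohomology of a henselization will mean the colimit over \'etale neighborhoods.

\begin{proposition}[Algebraization]\label{prop:algebraization}
Let $B$ be the henselization of a local ring of a scheme of finite type over a field of characteristic zero. Then
\[
KH_0(B)/\Q\simeq\bigoplus_{j\geq1}\mathbb H^{2j-1}_\cdh(B,\Omega^{<j}_{/\Q}),\qquad
KH_{-1}(B)\hookrightarrow\bigoplus_{j\geq1}\mathbb H^{2j}_\cdh(B,\Omega^{<j}_{/\Q}).
\]
Moreover, for $q\geq1$ and $y\in H^q_\cdh(B,\Omega^{q-1}_{/\Q})$, there is $\xi\in KH_0(B)$ with $\tr_q\xi=dy$.
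\end{proposition}
\begin{proof}
For a presheaf of spectra $P$, let $P^\cdh$ be its cdh sheafification and $\mathcal C_P$ the cofiber of $P\to P^\cdh$. One has $K^\cdh=KH$. By \cite[Theorem~1.6]{CHW}, the Chern character and Connes' operator induce equivalences
\[
\mathcal C_K\xrightarrow{\ \sim\ }\mathcal C_{HN}\xleftarrow{\ \sim\ }\Sigma\mathcal C_{HC},
\]
where $HN$ and $HC$ are negative cyclic and cyclic homology over $\Q$. A ring has no cyclic homology in negative degrees. For affine $Y$ we therefore obtain an exact sequence
\[
K_0(Y)\to KH_0(Y)\to\pi_{-1}HC^\cdh(Y)\to K_{-1}(Y)\to KH_{-1}(Y)\to\pi_{-2}HC^\cdh(Y).
\]
The third and sixth terms are the direct sums in the statement \cite[Theorem~2.2]{CHW}. Pass to the colimit over \'etale neighborhoods. Then $K_0(B)=\Q$ injects into $KH_0(B)$ by rank, and $K_{-1}(B)=0$ by Drinfeld's theorem. This proves the first two assertions.

Composing the displayed equivalences with $\mathcal C_{HN}\to\mathcal C_{HH}$ shows that $\tr_q$, for $q\geq1$, is up to sign the composite
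\[
KH_0(B)\longrightarrow\mathbb H^{2q-1}_\cdh(B,\Omega^{<q}_{/\Q})\longrightarrow H^q_\cdh(B,\Omega^q_{/\Q}).
\]
The second arrow is Connes' operator, which is induced by the de Rham differential. The element $y$ defines a class in the middle group with image $\pm dy$, and the first arrow is surjective.
\end{proof}

\begin{corollary}\label{cor:vanishing}
Suppose that the pointed variety $(S,x)$ satisfies \eqref{eq:D}. Let $\cO(S)\to B$ be a regular homomorphism, with $B$ Noetherian, local and henselian. Then $KH_0(B)=\Q$ and $KH_{-1}(B)=0$. If the closed point of $\Spec B$ lies over $x$, then $\partial$ induces an isomorphism
\[
F(B)/\Q\simeq\Gamma_0(B/\m B,Q).
\]
\end{corollary}
\begin{proof}
For the first assertion, Popescu's theorem lets us assume that $B$ is the henselization of a local ring of a smooth $S$-scheme. Such a scheme is locally \'etale over $S\times\mathbb A^r$. By \eqref{eq:kunneth} and \eqref{eq:filtration}, $H^q_\cdh(B,\Omega^p_{/\Q})=0$ for $q>p$. The groups in Proposition~\ref{prop:algebraization} are built from those with $p<j$ and $p+q\geq2j-1$, so they vanish. The last assertion follows from \eqref{eq:supports}.
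\end{proof}

The classes of Proposition~\ref{prop:algebraization} could in principle vanish on the punctured spectrum. The next theorem shows that enough of them survive.

\begin{theorem}[Du Bois obstruction]\label{thm:obstruction}
Let $(S,x)$ be a pointed variety over an algebraically closed field $k$. Suppose that $D^{p,q}$ is supported at $x$ whenever $q>p$. Then \eqref{eq:R} implies \eqref{eq:D}.
\end{theorem}
\begin{proof}
Suppose that \eqref{eq:D} fails. Choose $0\neq w\in D^{p,q}$ with $q-p>0$ maximal, and put $a=q-p-1$. By maximality, $D^{p-r,q+1}=0$ for $r\geq1$. The filtration \eqref{eq:filtration} therefore shows that $w$ lifts to $\widetilde w\in H^q_\cdh(S,\Omega^p_{/\Q})$.

Let $L$ be an algebraic closure of $k(s,u_1,\dots,u_a)$, and write $du=du_1\wedge\dots\wedge du_a$. Passing to differentials over $k$ and projecting to one summand in \eqref{eq:kunneth}, we obtain from $\tr_q$ natural maps
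\[
\tau:KH_0(S\times T)\longrightarrow D^{p,q}\otimes_k\Omega^{a+1}_{T/k}.
\]
Since $D^{p,q}$ is supported at $x$, the map for $T=\Spec L$ factors through a map $\tau$ on $KH_0(A_L)$ with the same target. Apply Proposition~\ref{prop:algebraization} to $y=\pm\widetilde w\wedge s\,du$. We obtain $\xi\in KH_0(A_L)$ with
\begin{equation}\label{eq:class}
\tau(\xi)=w\otimes(ds\wedge du).
\end{equation}

By \eqref{eq:R}, the image of $\xi$ in $F(A_L)$ comes from some $c\in F(A_k)$. The class $\partial c\in\Gamma_0(k,Q)$ vanishes over $L$, so it is zero by Lemma~\ref{lem:special}. Hence $c$ comes from some $\xi_0\in KH_0(A_k)$. We have $\tau(\xi_0)=0$ because $a+1>0$. By \eqref{eq:supports}, $\xi-\xi_0$ comes from $\Gamma_1(L,Q)$. Applying \eqref{eq:supports} to $S_L$ shows that $\xi-\xi_0$ is the restriction of a class $\xi'\in KH_0(S_L)$. Thus \eqref{eq:class} holds for $\xi'$.

We show that this is impossible, because the trace of a class on $S_L$ has at most simple poles. The class $\xi'$ is defined over a finite extension $L'$ of $k(s,u_1,\dots,u_a)$. Choose a discrete valuation of $L'$, trivial on $k(u_1,\dots,u_a)$, at which $s$ has a pole of order $e\geq1$. Let $O$ be the henselization of its valuation ring, with fraction field $M$, uniformizer $\varpi$ and residue field $\lambda$. Then $O$ is the henselization of $\lambda[\varpi]$ at the origin, and $\Omega^{a+1}_{O/k}$ is free on $d\varpi\wedge du$. Excision and the fundamental theorem for $KH$ give an exact sequence
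\[
KH_0(S_O)\longrightarrow KH_0(S_M)\longrightarrow KH_{-1}(S_\lambda),
\]
whose last map is split by $\zeta\mapsto\pm\zeta\cdot\{\varpi\}$. Over $M$ we may therefore write $\xi'=\xi''+\zeta\cdot\{\varpi\}$, with $\xi''\in KH_0(S_O)$ and $\zeta\in KH_{-1}(S_\lambda)$. Multiplicativity of the trace gives
\[
\tau(\xi')\in D^{p,q}\otimes_k\varpi^{-1}\Omega^{a+1}_{O/k}.
\]
But $ds\wedge du$ has a pole of order $e+1\geq2$. This contradicts \eqref{eq:class}.
\end{proof}

\section{The motive of the exceptional divisor}

Let $k$ be algebraically closed of characteristic zero. We use Bondarko's Chow weight structure on constructible motives over $k$ \cite[\S6]{Bondarko}. The motives of weights at most zero are generated under extensions and retracts by $h(Y)(j)[2j-n]$, with $Y$ smooth projective, $j\in\mathbb Z$ and $n\geq0$. Their right orthogonal consists of the motives of weights at least one. The shift $[1]$ raises weights by one, and duality reverses them.

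The following lemma is a form of the Bloch--Srinivas argument \cite{BS}. Closely related statements are proved in \cite{Jannsen} and \cite{BoSo}.

\begin{lemma}\label{lem:weights}
Let $C\in\DM(k)$. If $\Gamma_0(L,C)=0$ for every test field $L$, then $\Hom(N,C)=0$ for every constructible motive $N$ of weights at most zero.
\end{lemma}
\begin{proof}
By continuity and transfers, $\Gamma_0(L,C)=0$ for every finitely generated field $L/k$. The residue map $\Gamma_n(L(t),C)\to\Gamma_{n-1}(L,C)$ at $t=0$ is surjective. Hence $\Gamma_n(L,C)=0$ for all such $L$ and all $n\leq0$. For smooth $Y$, the coniveau filtration on $\Gamma_n(Y,C)$ is finite. By purity, its quotients are subquotients of sums of groups $\Gamma_n(k(y),C)$ with $y\in Y$. Thus $\Gamma_n(Y,C)=0$ for $n\leq0$. By Poincar\'e duality, this is the assertion for the generators $h(Y)(j)[2j+n]$.
\end{proof}

Now let $(S,x)$ be a pointed variety over $\kappa$ with $U$ smooth, and let $\pi:X\to S$ and $E$ be as in the introduction. Apply $i^!$ to the cdh descent triangle of $\pi$. This gives a triangle
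\[
G\oplus\one\longrightarrow h(E)\longrightarrow Q,\qquad G=i^!\pi_*\one_X.
\]
For smooth $T$, the groups $\Gamma_n(T,G)$ are the higher Chow groups $\CH_*(E\times T,n)$, which vanish for $n<0$. For a regular local $\kappa$-algebra $O$, continuity therefore gives an exact sequence
\begin{equation}\label{eq:cokernel}
\Gamma_0(O,G)\oplus\Q\longrightarrow\Gamma_0(O,h(E))\longrightarrow\Gamma_0(O,Q)\longrightarrow0.
\end{equation}
When $O=\Lambda$, the first map consists of the maps in Theorem~\ref{thm:main}(ii) and the unit. The groups $H^{2j}(E_\Lambda,\Q(j))$ vanish unless $0\leq j<d$. Thus condition (ii) says that $\Gamma_0(\Lambda,Q)$ is finite-dimensional.

Let $\widetilde E$ be the normalization of $E$, a smooth projective scheme. The Gysin map and restriction to $E$ give a morphism
\[
\gamma:h(\widetilde E)(-1)[-2]\longrightarrow G\longrightarrow h(E).
\]

\begin{proposition}[Splitting]\label{prop:splitting}
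Put $k=\overline\kappa$. The following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Gamma_0(k,Q)\to\Gamma_0(L,Q)$ is surjective for every test field $L$;
\item over a finite extension $\kappa'$ of $\kappa$, there are a finite sum $\mathbb T$ of Tate motives $\one(-j)[-2j]$ and a morphism $\beta:\mathbb T\to h(E)$ such that
\[
(\gamma,\beta):h(\widetilde E)(-1)[-2]\oplus\mathbb T\longrightarrow h(E)
\]
has a section;
\item $\Gamma_0(\Lambda,Q)$ is finite-dimensional.
\end{enumerate}
These conditions imply that $\widetilde\Gamma_0(\kappa[[t_1,\dots,t_n]],Q)=0$ for every $n$, and that $H^q(E,\cO_E)=0$ for $q>0$.
\end{proposition}
\begin{proof}
Assume (a), and work over $k$. A homogeneous basis of $\Gamma_0(k,h(E))$ defines a map $\mathbb T'\to h(E)$ from a possibly infinite sum of Tate motives. Put $P=h(\widetilde E)(-1)[-2]\oplus\mathbb T'$, and let $C$ be the cone of $P\to h(E)$. The map $\CH_*(\widetilde E_L)\to\CH_*(E_L)$ is surjective. By (a) and \eqref{eq:cokernel}, so is $\Gamma_0(L,P)\to\Gamma_0(L,h(E))$. Since $\Gamma_{-1}(L,P)=0$, we obtain $\Gamma_0(L,C)=0$ for every test field.

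The motive $h(E)$ has weights at most zero. Indeed, by Mayer--Vietoris it is an iterated extension of motives $h(E_I)[1-|I|]$, where the $E_I$ are the intersections of components. Lemma~\ref{lem:weights} shows that $h(E)\to C$ is zero, so $P\to h(E)$ has a section. By compactness the section factors through a finite subsum, and by continuity it is defined over a finite extension of $\kappa$. This proves (b).

Assume (b), and let $O$ be a regular local $\kappa'$-algebra. Then $\Gamma_0(O,\one)=\Q$, and the image of $\gamma$ dies in $\Gamma_0(O,Q)$. By \eqref{eq:cokernel}, $\Gamma_0(O,Q)$ is spanned by the finitely many classes given by $\beta$, which are defined over $\kappa'$. This proves (a) and (c). Taking $O=\kappa'[[t_1,\dots,t_n]]$ and using transfers gives the assertion about power series.

Assume (c). The varieties $S,X,E$ and a basis of $\Gamma_0(\Lambda,Q)$ are defined over an algebraically closed subfield $k_1\subset\Lambda$ of finite transcendence degree over $\Q$. Every test field over $k_1$ embeds in $\Lambda$. Lemma~\ref{lem:special} shows that (a) holds over $k_1$. We obtain $\beta$ and a section over $k_1$, and hence over $\Lambda$. Spread them out over a smooth $\kappa$-variety and specialize at a closed point. This proves (b).

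Finally, descend (b) to a finitely generated field, embed that field in $\C$, and apply the Hodge realization \cite{Huber}. For $q>0$, the mixed Hodge structure $H^q(E,\Q)$ is a quotient of the sum of $H^{q-2}(\widetilde E,\Q)(-1)$ and, if $q$ is even, copies of $\Q(-q/2)$. Thus $H^q(E,\cO_E)=\operatorname{Gr}_F^0H^q(E,\C)=0$.
\end{proof}

\section{The criterion for isolated singularities}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a singular point, with model $(S,x)$, so that $\widehat A=\widehat{R_\m}$. The kernel of $\Omega^p_X\to\underline\Omega^p_E$ is $\Omega^p_X(\log E)(-E)$. The Mayer--Vietoris sequence of $\pi$ therefore gives
\[
D^{p,q}\simeq H^q\bigl(X,\Omega^p_X(\log E)(-E)\bigr)\qquad(q>0).
\]
These modules are supported at $x$, and condition (i) is \eqref{eq:D}.

Suppose that $R$ has discrete Chow groups, and put $k=\overline\kappa$. Propositions~\ref{prop:global} and~\ref{prop:arc} give \eqref{eq:R} for $S_k$. Theorem~\ref{thm:obstruction} gives (i). Corollary~\ref{cor:vanishing} now identifies $F(A_L)/\Q$ with $\Gamma_0(L,Q)$, naturally in $L$. Thus \eqref{eq:R} is condition (a) of Proposition~\ref{prop:splitting}, and (ii) follows.

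Conversely, assume (i) and (ii) at every singular point, and let $t=(t_1,\dots,t_n)$. Corollary~\ref{cor:vanishing}, applied to $\widehat A$ and $\widehat A[[t]]$, and Proposition~\ref{prop:splitting} give
\[
\widetilde F(\widehat A[[t]])\simeq\widetilde\Gamma_0(\kappa[[t]],Q)=0.
\]
By Proposition~\ref{prop:global}, $\CH^*(R)\to\CH^*(R[[t]])$ is surjective.

For $q>0$, condition (i) with $p=0$ gives $H^q(X,\cO_X(-E))=0$, and Proposition~\ref{prop:splitting} gives $H^q(E,\cO_E)=0$. Hence $H^q(X,\cO_X)=0$. The singularity is rational, and therefore Cohen--Macaulay.
\end{proof}

\begin{example}[Cones]\label{ex:cones}
Let $\mathcal L$ be an ample line bundle on a smooth projective complex variety $Y$, and put $R=\bigoplus_{m\geq0}H^0(Y,\mathcal L^m)$. Take for $X$ the total space of $\mathcal L^{-1}$, so that $E=Y$. The direct image on $Y$ of $\Omega^p_X(\log E)(-E)$ is the sum, over $m\geq1$, of extensions of $\Omega_Y^{p-1}\otimes\mathcal L^m$ by $\Omega_Y^p\otimes\mathcal L^m$. By induction on $p$, condition (i) becomes
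\[
H^q(Y,\Omega^p_Y\otimes\mathcal L^m)=0\qquad(q>p,\ m\geq1).
\]
The map in (ii) is multiplication by the nilpotent class $-c_1(\mathcal L)$. Hence (ii) says that $\CH^*(Y)$ is finite-dimensional.

For a flag variety $G/P$, the displayed vanishing is a theorem of Broer \cite{Broer}. Every such cone, and its completion, therefore has discrete Chow groups. On the other hand, let $Y\subset\mathbb P^4$ be a smooth cubic threefold and $\mathcal L=\cO(1)$. Then $R$ has a rational singularity, and both $R$ and $R[[t]]$ are UFDs \cite[\S2]{Paran}. Yet $R$ does not have discrete Chow groups, since the intermediate Jacobian makes $\CH^2(Y)$ infinite-dimensional.
\end{example}

\subsection{Relation with earlier results}

\begin{enumerate}[label=\textup{(\arabic*)}]
\item \textbf{Surfaces.} If $d=2$, condition (i) says that $H^1(X,\cO_X(-E))=0$. Condition (ii) says that $\Pic(E_\Lambda)$ has finite rank, that is, $H^1(E,\cO_E)=0$. Together they are equivalent to $H^1(X,\cO_X)=0$. This is the surface condition of Danilov and Lipman, which \cite[Proposition~2.1]{Paran} expresses through parameter ideals.
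\item \textbf{The divisor arguments.} Proposition~\ref{prop:algebraization} replaces the exponential of a class in $H^1(\cO)$. Proposition~\ref{prop:global} plays the role of the descent lemma \cite[Lemma~3.2]{Paran}. For Noetherian UFDs, the passage from one variable to two was proved in \cite{Tran}.
\item \textbf{Grothendieck groups and singularities.} Dao, Iyama, Takahashi and Vial used the Bloch--Srinivas argument to prove rationality for certain standard graded Cohen--Macaulay rings, and asked about complete Cohen--Macaulay rings \cite[Theorem~3.11 and Question~3.13]{DITV}. Their argument uses zero-cycles on $\operatorname{Proj}R$ and controls the top cohomology group. Here all the groups $D^{p,q}$ with $q>p$ enter, and the Cohen--Macaulay property is a conclusion.
\item \textbf{$K$-theory and Du Bois invariants.} The comparison of $K$ and $KH$ through cyclic homology is due to Corti\~nas, Haesemeyer, Schlichting and Weibel \cite{CHSW,CHW}. Du Bois invariants were used to compute $K$-groups of singular varieties in \cite{CHWW}; for recent work see \cite{Shen,BPS}. Our use of this comparison is to construct cycles on the resolution, by combining it with Drinfeld's theorem.
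\end{enumerate}

\section{Arbitrary singular loci}

For a variety $a:S\to\Spec\kappa$ of dimension $d$, put $\omega_S=a^!\one(-d)[-2d]$. If $T$ is smooth over $S$, then $\Hom(\one_T,\omega_S|_T(j)[n])=\CH^j(T,2j-n)$. In particular, $\Gamma_0(T,\omega_S)=\CH^*(T)$. The fundamental class is a morphism
\[
\phi:\one_S\longrightarrow\omega_S.
\]
The twisted motives of smooth $S$-schemes generate $\DM(S)$, so motivic Poincar\'e duality means that $\phi$ is an isomorphism.

We use the Riemann--Roch isomorphism $G_0\simeq\CH^*$, where $G_0$ is the Grothendieck group of coherent sheaves. It holds for varieties, compatibly with \'etale pullback, and for quotients of regular local rings \cite[\S\S18.3 and 20.1]{Fulton}. For a complete local domain $B$, the condition $\CH^{>0}(B)=0$ is thus equivalent to $G_0(B)=\Q$.

We first treat a single point. The variety may be singular away from that point.

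\begin{proposition}[Extension across a point]\label{prop:point}
Let $(S,x)$ be a pointed variety over an algebraically closed field $k$. Suppose that $\phi$ is an isomorphism on $U$ and that $D^{p,q}$ is supported at $x$ for $q>p$. If $\Gamma_0(A_L,\omega_S)=\Q$ for every test field $L$, then $S$ satisfies \eqref{eq:D} and $\phi$ is an isomorphism.
\end{proposition}
\begin{proof}
Since $\phi$ is an isomorphism on $U$, we have $F(A_L)\simeq\Gamma_0(U\times_SA_L,\omega_S)$. This is a quotient of $\Gamma_0(A_L,\omega_S)$, because cycles extend from open subsets. Thus $F(A_L)=\Q$, and \eqref{eq:R} holds. Theorem~\ref{thm:obstruction} gives \eqref{eq:D}, and Corollary~\ref{cor:vanishing} gives $\Gamma_0(L,Q)=0$.

The cone of $\phi$ is $i_*C$ for a constructible motive $C$ over $k$. Applying $i^!$ gives a triangle $i^!\one_S\to\one(-d)[-2d]\to C$, and hence an exact sequence
\[
\Gamma_0(L,i^!\one_S)\longrightarrow\Q\longrightarrow\Gamma_0(L,C)\longrightarrow\Gamma_0(L,Q)=0.
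\]
Choose a system of parameters $f_1,\dots,f_d$ at $x$. Near $x$, the product of the classes with support of the divisors $f_a=0$ is an element of the first group. Its image is the multiplicity of $(f_1,\dots,f_d)$, which is positive. Hence $\Gamma_0(L,C)=0$ for every test field. By Lemma~\ref{lem:weights}, $C$ has weights at least one.

The functor $\underline{\Hom}(-,\omega_S)$ is a duality on constructible motives \cite[\S15.2]{CD}. It exchanges $\one_S$ and $\omega_S$ and carries $\phi$ to itself. It therefore carries the cone of $\phi$ to the fiber of $\phi$, so
\[
C\simeq C^\vee(-d)[1-2d].
\]
Since $C^\vee$ has weights at most $-1$, the right side has weights at most zero. The identity of $C$ is therefore zero.
\end{proof}

The hypothesis at closed points also controls the nonclosed points, through the following observation.

\begin{lemma}[General fibers]\label{lem:fibers}
Let $k\subset\C$ be algebraically closed, let $S_0$ be a normal affine $k$-variety, and let $f\in\cO(S_0)$ be nonconstant. Put $S=S_0\otimes_k\C$, and let $S_c$ be the fiber of $f$ over a point $c\in\C\setminus k$. If $S$ satisfies Theorem~\textup{\ref{thm:factorial}(a)}, then so does $S_c$.
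\end{lemma}
\begin{proof}
Choose a $k$-derivation $\delta$ of $\C$ with $\delta c=1$. Extend it to $\cO(S)$ by letting it vanish on $\cO(S_0)$. Then $\delta(f-c)=-1$. For a closed point $y\in S_c$, the Nagata--Zariski--Lipman theorem \cite[Theorem~30.1]{Matsumura} gives a ring isomorphism $\widehat\cO_{S,y}\simeq\widehat\cO_{S_c,y}[[t]]$. Hence $G_0(\widehat\cO_{S_c,y})$ is a retract of $G_0(\widehat\cO_{S,y})=\Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:factorial}]
The assertions are local, so we assume that $S$ is affine. Clearly (b) implies (a).

\emph{Proof that \textup{(a)} implies \textup{(c)}.} We use induction on $d=\dim S$. For $d\leq1$ the variety is smooth. Write $S=S_0\otimes_k\C$, with $k$ countable and algebraically closed. Let $Z\subset S_0$ be the complement of the largest open set on which (c) holds.

Let $f\in\cO(S_0)$ be nonconstant, and let $c\in\C\setminus k$. The scheme $S_c$ is the base change of the generic fiber of $f$ along the embedding $k(f)\to\C$ that sends $f$ to $c$. It is therefore a disjoint union of normal varieties of dimension $d-1$. By Lemma~\ref{lem:fibers} and induction, it satisfies (c).

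The formation of $\phi$ commutes with extension of the ground field and with passage to the generic fiber of $f$. Extension of the ground field is conservative on constructible motives. Thus the cone of $\phi$ on $S_0$ vanishes on the generic fiber. By continuity it vanishes over a dense open subset of $\mathbb A^1$. The same holds for the coherent sheaves $\mathcal H^q(\underline\Omega^p_{S_0})$ with $q>p$, by the filtration \eqref{eq:filtration} for the extension $k\subset k(f)$. Hence $f(Z)$ is finite. Applying this to coordinate functions shows that $Z$ is finite.

Suppose $x\in Z$, and shrink $S_0$ so that $Z=\{x\}$. The ring $A_\C$ is the henselization of $S$ at $x$. Kamoi and Kurano proved that $G_0$ of a henselian quotient of an excellent regular local ring injects into $G_0$ of its completion \cite[Theorem~1.5]{KK}. By (a), $G_0(A_\C)=\Q$. Riemann--Roch on \'etale neighborhoods gives $\Gamma_0(A_\C,\omega_{S_0})=\Q$. Every test field $L$ over $k$ embeds in $\C$, so Lemma~\ref{lem:special} gives $\Gamma_0(A_L,\omega_{S_0})=\Q$. Proposition~\ref{prop:point} now shows that (c) holds at $x$. Thus $Z$ is empty, and (c) holds for $S_0$ and for $S$.

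\emph{Proof that \textup{(c)} implies \textup{(b)}.} Put $B=\widehat\cO_{S,x}[[t_1,\dots,t_n]]$, and write $B$ as a filtered colimit of smooth $\cO(S)$-algebras $B_\lambda$. The map $B_\lambda\to B$ is the composite of the flat map $B_\lambda\to B_\lambda\otimes_{\cO(S)}B$ and a section of a smooth morphism. It therefore has finite Tor-dimension and induces a map on $G_0$.

We claim that the images of these maps span $G_0(B)$. We show by Noetherian induction on an integral closed subscheme $Y\subseteq S$ that their span contains the image of $G_0(B\otimes\cO(Y))$. The ring $B\otimes\C(Y)$ is regular, so
\[
G_0(B\otimes\C(Y))=\varinjlim_\lambda K_0(B_\lambda\otimes\C(Y)).
\]
A class on the right extends to some $G_0(B_\lambda\otimes\cO(Y))$. Every element of $G_0(B\otimes\cO(Y))$ is therefore a pullback from such a group, modulo classes supported over proper closed subsets of $Y$. Pullback commutes with pushforward from $Y$, since $B$ and $B_\lambda$ are flat over $S$. This proves the claim.

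Let $B_\lambda^h$ be the henselization of $B_\lambda$ at the prime below the maximal ideal of $B$. By Riemann--Roch, (c), and Corollary~\ref{cor:vanishing},
\[
G_0(B_\lambda^h)\simeq\Gamma_0(B_\lambda^h,\omega_S)\simeq KH_0(B_\lambda^h)=\Q.
\]
Every class in $G_0(B_\lambda)$ thus becomes a multiple of the structure sheaf on an \'etale neighborhood, through which $B_\lambda\to B$ factors. Hence $G_0(B)=\Q$.

\emph{The singularities of $S$.} Assume (c). The Betti realization commutes with the six operations \cite{Ayoub}. Applied to $\phi$, it shows that $S$ is a rational homology manifold. Hence $\Q_S^H[d]$ is the intersection complex in the category of mixed Hodge modules. For a resolution $\pi:X\to S$, the decomposition theorem gives a left inverse of $\Q^H_S\to\pi_*\Q^H_X$. Taking the degree-zero piece of the filtered de Rham complex gives a left inverse of $\underline\Omega^0_S\to R\pi_*\cO_X$ \cite{Saito}. By normality and (c) with $p=0$, we have $\underline\Omega^0_S=\cO_S$. Kov\'acs's criterion \cite[Theorem~1]{Kovacs} now shows that $S$ has rational singularities.
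\end{proof}

\begin{remark}[Scope]
Theorem~\ref{thm:main} assumes isolated singularities, and Theorem~\ref{thm:factorial} assumes that the Chow groups vanish rather than that they are discrete. We do not obtain a criterion for discreteness with an arbitrary singular locus. Torsion classes and positive residue characteristic are also not treated. Finally, condition (ii) of Theorem~\ref{thm:main} is motivic. By Example~\ref{ex:cones}, replacing it with a Hodge-theoretic condition would amount, already for cones, to a case of the generalized Bloch conjecture.
\end{remark}

\end{document}
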